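\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\angbra}[1]{\langle #1\rangle}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\relint}{\operatorname{relint}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sdrop}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title[A short construction of locally finite completions]{A short construction of locally finite completions of polyhedral complexes}
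\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coles and Friedenberg proved that a finite $\Gamma$-rational polyhedral complex whose recession cones belong to a fan $\Sigma$ has a completion with recession fan $\Sigma$ that is locally finite in the tropical toric variety of $\Sigma$. We give a short proof, in which a finite completion is cut along the level sets of one piecewise linear function. No earlier completion theorem is assumed: the finite completion comes from a one-page proof that every fan can be completed.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a short, elementary proof of a theorem of Coles and Friedenberg on completing polyhedral complexes. Fix a lattice $N$ with dual lattice $M$, and for a subgroup $\Gamma\subseteq\R$ write $N_\Gamma=N\otimes_\Z\Gamma\subseteq N_\R$. A polyhedral complex in $N_\R$, finite or not, is \emph{complete} when its cells cover $N_\R$. A \emph{completion} of a complex $\Phi$ is a complete complex having $\Phi$ as a subcomplex. We write $\rec P$ for the recession cone of a polyhedron $P$, and we put $\rec\Phi=\{\rec P\mid P\in\Phi\}$.

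\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{thm:main}
Let $\Gamma$ be a nonzero subgroup of $\R$, let $\Sigma$ be a finite rational fan in $N_\R$, and let $\Phi$ be a finite $\Gamma$-rational polyhedral complex with $\rec\Phi\subseteq\Sigma$. Then $\Phi$ has a $\Gamma$-rational completion $\overline\Phi$ such that
\begin{itemize}
\item $\rec\overline\Phi=\Sigma$, and
\item $\overline\Phi$ is locally finite in the tropical toric variety $N_\R(\Sigma)$.
\end{itemize}
If some finite completion of $\Phi$ has all of its vertices in $N_\Gamma$, then one can arrange that $\overline\Phi$ does too.
\end{theorem}

\noindent Here \emph{$\Gamma$-rational} means that each cell is cut out by finitely many inequalities $\angbra{u,x}\geq c$ with $u\in M$ and $c\in\Gamma$. The space $N_\R(\Sigma)$ is recalled in \S\ref{subsec:tropical}. The assumption $\Gamma\neq0$ is tacit in \cite{CF}. For $\Gamma=0$ the only candidate for $\overline\Phi$ is $\Sigma$, so the conclusion holds exactly when $\Sigma$ is complete.

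The theorem was proved in order to construct formal models of algebraic varieties \cite{CF2}. The original proof starts from a finite completion, provided by a theorem of Friedenberg \cite[Theorem 1.2]{Fr}. That theorem rests on the existence of completions of fans, which is known through Sumihiro's equivariant completion theorem \cite{Su} and through the constructions of Ewald and Ishida \cite{EI} and of Rohrer \cite{Ro}. The finite completion is then subdivided by a recursion on the dimension of the recession cones, and local finiteness is deduced from a study of the closures of polyhedra in $N_\R(\Sigma)$ \cite[\S3]{CF}.

We replace the recursion and the study of closures by a single cut along the level sets of a function $h$. Local finiteness then holds because $h$ is Lipschitz and vanishes on $\Sigma$. Granting Friedenberg's theorem, this already recovers what the original argument gives. However, when $\Sigma$ is complete, Theorem \ref{thm:main} is itself a statement about finite completions, so we also prove the finite statement, in the following form.

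\begin{theorem}\label{thm:finite}
Let $\Gamma$, $\Sigma$ and $\Phi$ be as in Theorem \ref{thm:main}. Suppose that either
\begin{enumerate}[\rm(a)]
\item $\Gamma$ is dense in $\R$ and the vertices of $\Phi$ lie in $N_\Gamma$, or
\item $\Gamma$ is discrete and $\Phi$ has a finite completion with vertices in $N_\Gamma$.
\end{enumerate}
Then $\Phi$ has a finite $\Gamma$-rational completion with vertices in $N_\Gamma$ whose recession fan contains $\Sigma$.
\end{theorem}

\begin{remark}
The argument in \cite{CF} for the last sentence of Theorem \ref{thm:main} applies \cite[Theorem 4.2]{CF} to the given completion. It therefore needs that completion to be $\Gamma$-rational, with recession cones that form a fan together with $\Sigma$. Theorem \ref{thm:finite} lets us assume neither. Part (a), applied to the divisible hull $\Q\Gamma$, is Friedenberg's theorem. Applied to $\Gamma$ itself it appears to be new; by the classification in \cite{GS}, it shows that the extension of the base field in \cite[Theorem 1.1]{Fr} is unnecessary.
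\end{remark}

Several ideas below are borrowed. Choosing a direction inside each unwanted recession cone is the starting point of \cite{CF}, and $h$ is the function used to define derived neighborhoods in piecewise linear topology \cite[Chapter 3]{RS}. Thin neighborhoods of cones appear in \cite{EI,Ro}, although our induction is different. Treating generators of $\Gamma$ as variables is the idea of Friedenberg's combinatorial noetherian reduction \cite{Fr}. Obtaining Minkowski sums as fibers of cones is the Cayley trick \cite{HRS}; see \cite{ALPT} for related subdivisions of $\Gamma$-rational polytopes.

The article is organized as follows. Notation and standard facts are collected in \S\ref{sec:prelim}. In \S\ref{sec:subdivisions} we turn a finite completion into a locally finite one. In \S\ref{sec:completions} we complete fans, prove Theorem \ref{thm:finite}, and deduce Theorem \ref{thm:main}.

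\section{Preliminaries}\label{sec:prelim}

We use basic polyhedral geometry as in \cite{Zi} and \cite[\S1.2]{CLS}. All cones are polyhedral, and a \emph{fan} is a finite nonempty complex of pointed cones. The support of a complex $\Pi$ is denoted by $|\Pi|$. Throughout, $\Gamma$ is a nonzero subgroup of $\R$.

\subsection{Rationality}
A $\Gamma$-rational polyhedron has a rational recession cone, its affine hull is parallel to a rational subspace, and its vertices lie in $N_{\Q\Gamma}$. Minkowski sums of $\Gamma$-rational polyhedra are $\Gamma$-rational, by Fourier--Motzkin elimination. Clearing denominators shows that $\Gamma$ and $\Q\Gamma$ define the same class of polyhedra.

\subsection{Polyhedral complexes}
For a cone $C\subseteq N_\R\times\R_{\geq0}^m$ and $t\in\R^m_{\geq0}$, let $C_t=\{x\mid(x,t)\in C\}$. If $C_t$ is nonempty then $\rec C_t=C_0$. For a fan $\Delta$ of such cones, the nonempty fibers $C_t$ form a complex $\Delta_t$, and $\Delta_0$ is a fan. If $\Delta$ is rational and $t\in\Gamma^m$, then $\Delta_t$ is $\Gamma$-rational.

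For a polyhedron $P\subseteq N_\R$, let $c(P)$ be the cone generated by $P\times\{1\}$ and $\rec P\times\{0\}$. If $\Phi$ is a finite complex and $\Sigma\supseteq\rec\Phi$ is a fan, then
\[
c(\Phi,\Sigma)=\{c(P)\mid P\in\Phi\}\cup\{\sigma\times\{0\}\mid\sigma\in\Sigma\}
\]
is a fan. Indeed, $c(P)\cap c(Q)$ is $c(P\cap Q)$ if $P$ meets $Q$, and is $(\rec P\cap\rec Q)\times\{0\}$ otherwise.

We use one result of Burgos Gil and Sombra \cite[Theorem 3.4]{BS}: if $\Pi$ is a finite complete complex with a vertex, then $\rec\Pi$ is a complete fan, and $c(\Pi):=c(\Pi,\rec\Pi)$ has support $N_\R\times\R_{\geq0}$. A complete fan lies in no larger fan, so for such $\Pi$ and any fan $\Sigma'$,
\begin{equation}\label{eq:rec}
\rec\Pi\subseteq\Sigma'\quad\Longrightarrow\quad\rec\Pi=\Sigma'.
\end{equation}

\subsection{Star subdivisions}
Let $\Delta$ be a fan and let $0\neq v\in|\Delta|$. The \emph{star subdivision} at $v$ keeps the cones not containing $v$. It replaces each cone $C$ containing $v$ by the cones $F\oplus\R_{\geq0}v$, where $F$ runs over the faces of $C$ not containing $v$. The result is a fan subdividing $\Delta$; see \cite[\S11.1]{CLS}, where rationality plays no role in this assertion. The symbol $\oplus$ indicates that the linear spans of the summands are independent.

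\begin{lemma}\label{lem:star}
Let $v_1,\dots,v_r\in|\Delta|$ span distinct rays, and let $\Delta^*$ be obtained from $\Delta$ by star subdividing at these vectors in turn. Call a cone of $\Delta$ \emph{untouched} if it contains no $v_j$. Then $\Delta^*$ contains the untouched cones, and each of its cones has the form $C\oplus\bigoplus_{j\in J}\R_{\geq0}v_j$ with $C$ untouched.
\end{lemma}
\begin{proof}
Untouched cones are kept at every stage. A cone of $\Delta^*$ is $F$ or $F\oplus\R_{\geq0}v_r$, where $F$ is a cone of the preceding stage that does not contain $v_r$. Apply induction on $r$ to $F$.
\end{proof}

It follows that there is a function $h_j\geq0$ on $|\Delta|$ that is linear on each cone of $\Delta^*$, equals $1$ at $v_j$, and vanishes on the other rays. It records the coefficient of $v_j$. If $|\Delta|$ is convex then $h_j$ is Lipschitz, being continuous with finitely many linear pieces.

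\subsection{Tropical toric varieties}\label{subsec:tropical}
The space $N_\R(\Sigma)$ is covered by the open sets $\Hom_{\R_{\geq0}}(\sigma^\vee,\R\cup\{\infty\})$ for $\sigma\in\Sigma$, each with the topology of pointwise convergence \cite[\S3]{Ra}. A point $x\in N_\R$ is identified with the map $u\mapsto\angbra{u,x}$. A complex is \emph{locally finite in $N_\R(\Sigma)$} if each point of $N_\R(\Sigma)$ has a neighborhood meeting finitely many cells. We need only the following criterion.

\begin{lemma}\label{lem:criterion}
If every polyhedron with recession cone in $\Sigma$ meets only finitely many cells of a complex $\Pi$, then $\Pi$ is locally finite in $N_\R(\Sigma)$.
\end{lemma}
\begin{proof}
Let $\xi$ lie in the chart of $\sigma$, let $u_1,\dots,u_l$ generate $\sigma^\vee$, and choose $a<0$ with $\xi(u_i)>a$ for all $i$. The conditions $\eta(u_i)>a$ define a neighborhood of $\xi$. Its intersection with $N_\R$ lies in the polyhedron $\{x\mid\angbra{u_i,x}\geq a\text{ for all }i\}$, whose recession cone is $\sigma$.
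\end{proof}

\section{Locally finite subdivisions}\label{sec:subdivisions}

In this section we remove the unwanted recession cones from a finite complete complex. We begin with two instances of the method.

\begin{example}
Let $\Pi$ be the fan of the four quadrants in $\R^2$. To make every cell bounded, divide the quadrants along the diagonals, so that $h=\max(|x|,|y|)$ is linear on each piece, and cut along the squares $h=1,2,3,\dots$. To remove only the positive quadrant from $\rec\Pi$, divide that quadrant alone, and let $h$ be $\min(x,y)$ there and $0$ elsewhere. The same cuts now give \cite[Example 3.1]{CF}.
\end{example}

\begin{construction}\label{con:height}
Let $\Pi$ be a finite complete complex with a vertex, and let $\Sigma$ be a fan. Choose a point in the relative interior of each cone of $\rec\Pi$ that is not in $\Sigma$, and call these points $v_1,\dots,v_r$. Let $\Delta^*$ be obtained from $c(\Pi)$ by star subdividing at the vectors $(v_j,0)$. A cone $C\in c(\Pi)$ is untouched exactly when $C_0\in\Sigma$. Put $h=h_1+\dots+h_r$. This is a Lipschitz function on $N_\R\times\R_{\geq0}$ that is linear on each cone of $\Delta^*$ and vanishes on the untouched cones.
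\end{construction}

\begin{proposition}\label{prop:cut}
Let $\Pi$ be a finite complete $\Gamma$-rational complex and let $\Sigma\subseteq\rec\Pi$ be a fan. Then $\Pi$ has a $\Gamma$-rational subdivision $\widetilde\Pi$ such that
\begin{enumerate}[\rm(1)]
\item $\widetilde\Pi$ contains every $P\in\Pi$ with $\rec P\in\Sigma$,
\item $\rec\widetilde\Pi=\Sigma$,
\item each vertex of $\widetilde\Pi$ is the sum of a vertex of $\Pi$ and an element of $N_\Gamma$, and
\item $\widetilde\Pi$ is locally finite in $N_\R(\Sigma)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Carry out Construction \ref{con:height} with all $v_j\in N$, which is possible because $\rec\Pi$ is rational. By Lemma \ref{lem:star}, the fiber $\Delta^*_1$ is a finite subdivision of $\Pi$ with cells of the form $P+\cone(v_j\mid j\in J)$, where $P\in\Pi$ and $\rec P\in\Sigma$. On such a cell $h(\cdot,1)$ is the affine function $p+\sum a_jv_j\mapsto\sum a_j$.

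Fix a positive $\delta\in\Gamma$, and let $T$ be the subdivision of $\R_{\geq0}$ with vertex set $\delta\Z_{\geq0}$. Intersect the cells of $\Delta^*_1$ with the preimages under $h(\cdot,1)$ of the cells of $T$. This gives a subdivision $\widetilde\Pi$, whose cells are the nonempty sets
\[
P+\Bigl\{\sum_{j\in J}a_jv_j\Bigm| a_j\geq0,\ \sum_{j\in J}a_j\in R\Bigr\},\qquad R\in T.
\]
The second summand is $\delta$ times a lattice polytope. So this cell is $\Gamma$-rational, its recession cone is $\rec P$, and its vertices are vertices of $P$ translated by elements of $\delta N$. For $J=\emptyset$ and $R=\{0\}$ it is $P$ itself. This proves (1), (2) and (3).

Let $Q$ be a polyhedron with $\sigma=\rec Q\in\Sigma$. Then $Q\times\{1\}$ lies within a bounded distance of the untouched cone $\sigma\times\{0\}$, where $h$ vanishes. As $h$ is Lipschitz, it is bounded on $Q\times\{1\}$. Hence $Q$ meets only finitely many cells of $\widetilde\Pi$, and Lemma \ref{lem:criterion} gives (4).
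\end{proof}

\section{Locally finite completions of polyhedral complexes}\label{sec:completions}

It remains to find a finite completion to which Proposition \ref{prop:cut} applies. In \S\ref{subsec:fans} we complete fans with no regard to rationality. In \S\ref{subsec:dense} we obtain rationality by moving rays, which suffices for everything except the statement about vertices for discrete $\Gamma$. That statement is treated in \S\ref{subsec:discrete}.

\subsection{Completing fans}\label{subsec:fans}
The completion theorem for fans is the case $\calS=\emptyset$ of the following statement. The extra cones are what allow an induction on the number of cones of $\Delta$.

\begin{theorem}\label{thm:fans}
Let $\Delta$ be a fan in a finite-dimensional real vector space $W$. Let $\calS$ be a finite set of cones, not necessarily pointed, such that $S\cap\sigma$ is a face of $\sigma$ for all $S\in\calS$ and $\sigma\in\Delta$. Then $\Delta$ is contained in a complete fan in which every $S\in\calS$ is a union of cones.
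\end{theorem}
\begin{proof}
Choose a finite spanning set $U\subseteq W^*$ such that each $S\in\calS$ is defined by inequalities $u\geq0$ with $u\in U$. If $\Delta=\{0\}$, take the fan cut out by the hyperplanes $u=0$. Otherwise let $\sigma$ be a maximal cone of $\Delta$, and put $\Delta'=\Delta\sdrop\{\sigma\}$. We will surround $\sigma$ by a thin region $A$, complete $\Delta'$ by induction, and then rebuild the result inside $A$.

\emph{Step 1: the region $A$.} Write $W=E\oplus E'$, where $E$ is the span of $\sigma$. Let $\calG$ be the complete fan in $E'$ cut out by $U$. The norm $\|y\|=\sum_{u\in U}|u(y)|$ is linear on each $G\in\calG$. Fix $p\in\relint\sigma$ and $\lambda>0$, and define a homeomorphism of $W$ by
\[
f(x+y)=x+y+\lambda\|y\|\,p\qquad(x\in E,\ y\in E').
\]
It is linear on each $E+G$. Hence the cones $f(\tau+G)$, for $\tau$ a face of $\sigma$ and $G\in\calG$, form a fan $\calA$ containing $\sigma$. Its support is $A=f(\sigma+E')$. The interior of $A$ is $A^\circ=f(\relint\sigma+E')$, and the boundary $\partial A$ is the union of the cones $f(\tau+G)$ with $\tau\neq\sigma$.

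If a linear form $u$ is nonnegative on $\sigma$ and $u(p)>0$, then $u>0$ on $A\sdrop\sigma$ once $\lambda$ is large. Applying this to finitely many forms, we obtain the following for large $\lambda$.
\begin{enumerate}[(i)]
\item \emph{If $S\in\calS\cup\Delta'$ does not contain $\sigma$, then $S\cap A=S\cap\sigma$.} Indeed, $S\cap\sigma$ is a proper face of $\sigma$, so $S$ misses $p+\sigma$. Thus $-p$ is not in the cone $\sigma-S$. So some $u$ satisfies $u(p)>0$, $u\geq0$ on $\sigma$, and $u\leq0$ on $S$.
\item \emph{If $S\in\calS$ contains $\sigma$, then $S$ meets each cone of $\calA$ in a face of that cone.} Indeed, let $u\in U$ be one of the forms defining $S$. If $u(p)>0$ then $u\geq0$ on $A$. If $u(p)=0$ then $u$ vanishes on $E$, so $u(f(x+y))=u(y)$. In neither case does $u$ change sign on a cone of $\calA$.
\end{enumerate}
In particular, $S\cap A$ is a union of cones of $\calA$ for every $S\in\calS$.

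\emph{Step 2: outside $A$.} By (i), a cone $\sigma'\in\Delta'$ misses $A^\circ$, and it meets $f(\tau+G)$ in its own face $\sigma'\cap\tau$. So the induction hypothesis applies to $\Delta'$ and $\calS\cup\calA$, and gives a complete fan $\Psi'$. Since $A$ and $\partial A$ are unions of cones of $\Psi'$, so is $W\sdrop A^\circ$. Let $\Psi\supseteq\Delta'$ be the subfan of $\Psi'$ with this support.

\emph{Step 3: inside $A$.} The set $A^\circ$ is the disjoint union of the relative interiors of the cones $\sigma_G=f(\sigma+G)$. We fill in these cones in order of increasing dimension. When we reach $\sigma_G$, it meets the support of the current fan exactly in its relative boundary, and that boundary is a union of current cones. For $G=0$ we add $\sigma$ itself, whose proper faces are already in $\Psi$. For $G\neq0$ we choose a ray $\rho$ through $\relint\sigma_G$, and add $\rho+F$ for each current cone $F$ in the boundary of $\sigma_G$. Each point of $\sigma_G$ is uniquely the sum of a point of $\rho$ and a boundary point, so we again have a fan.

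The final fan is complete and contains $\Delta$, and each cone of $\calA$ is a union of its cones. Hence so is $S\cap A$ for $S\in\calS$. Since $S\sdrop A^\circ$ is a union of cones of $\Psi$, we are done.
\end{proof}

\subsection{Dense groups}\label{subsec:dense}
The next lemma says that the rays of a fan can be moved slightly, provided that no cone gains dimension.

\begin{lemma}\label{lem:move}
Let $\Delta$ be a fan with support $N_\R\times\R_{\geq0}^m$, and let $z_1,\dots,z_s$ be generators of its rays, one for each ray. There is an $\varepsilon>0$ with the following property. Let $z_j'\in z_j+(N_\R\times\{0\})$ be within $\varepsilon$ of $z_j$ for each $j$, put $C'=\cone(z_j'\mid z_j\in C)$ for $C\in\Delta$, and suppose that $\dim C'\leq\dim C$ for all $C$. Then the cones $C'$ and their faces form a fan with support $N_\R\times\R_{\geq0}^m$.
\end{lemma}
\begin{proof}
Let $C,D\in\Delta$ and $F=C\cap D$. By the separation lemma \cite[Lemma 1.2.13]{CLS}, some linear form $u$ vanishes on the generators of $F$, is positive on the other generators of $C$, and is negative on the other generators of $D$. Choose a basis of the span of $F$ among its generators. For small $\varepsilon$ the moved basis is still independent, so it spans the span of $F'$, because $\dim F'\leq\dim F$. Hence some form close to $u$ vanishes on $F'$, and has the same signs as before on the other moved generators. So $C'\cap D'=F'$ is a face of both $C'$ and $D'$. Taking $D=0$ shows that $C'$ is pointed. Thus we have a fan.

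Now apply Lemma \ref{lem:star} to $\Delta$ and all of the $z_j$. Only the zero cone is untouched, so $z=\sum h_j(z)z_j$ for all $z\in|\Delta|$. The map $z\mapsto\sum h_j(z)z_j'$ sends each $C$ into $C'$ and preserves each fiber $N_\R\times\{t\}$. For small $\varepsilon$ it differs from the identity of the fiber by a contraction, so it is surjective. Therefore the cones $C'$ cover $N_\R\times\R^m_{\geq0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}{\rm(a)}]
We write $\Phi$ as a Minkowski combination of $m$ nearby rational complexes, and complete all of these at once inside $N_\R\times\R^m_{\geq0}$.

\emph{Step 1: deforming $\Phi$.} Let $\gamma_1,\dots,\gamma_k$ be a basis of a nonzero finitely generated subgroup of $\Gamma$ that contains the coordinates of all vertices of $\Phi$, and put $\gamma=(\gamma_1,\dots,\gamma_k)$. Each vertex is $p=\sum\gamma_jp_j$ with $p_j\in N$. For $b\in\R^k$ and $P\in\Phi$ put
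\[
p(b)=\sum b_jp_j,\qquad P(b)=\conv\bigl(p(b)\mid p\text{ a vertex of }P\bigr)+\rec P.
\]
The $\gamma_j$ are independent over $\Q$. So if $u\in M$ takes equal values at two vertices $p$ and $q$, then it takes equal values at $p(b)$ and $q(b)$. In particular, $P(b)$ lies in a translate of the affine hull of $P$. Moreover, for $b_1,\dots,b_m$ sufficiently close to $\gamma$,
\begin{equation}\label{eq:sum}
\sum t_iP(b_i)=P\qquad\text{whenever all }t_i>0\text{ and }\sum t_ib_i=\gamma.
\end{equation}
Indeed, the sum contains $P$ because $p=\sum t_ip(b_i)$ for each vertex $p$. Conversely, $P$ is defined by finitely many inequalities $\angbra{u,x}\geq\angbra{u,p}$ with $u\in M$ and $p$ a vertex of $P$. For any vertex $q$ of $P$, the number $\angbra{u,q(b_i)-p(b_i)}$ is zero or positive according as $\angbra{u,q-p}$ is. So $\angbra{u,x}\geq\angbra{u,p(b_i)}$ on $P(b_i)$, and summing over $i$ gives the other inclusion.

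\emph{Step 2: a real fan.} Theorem \ref{thm:fans}, with $\calS=\{N_\R\times\R_{\geq0}\}$, gives a fan $\Delta\supseteq c(\Phi,\Sigma)$ with support $N_\R\times\R_{\geq0}$. Put $m=3^k$, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. For $C\in\Delta$ and $I\subseteq\{1,\dots,m\}$, the cones
\[
C^I=\bigl\{(x,t)\in N_\R\times\R^m_{\geq0}\bigm|(x,t_1+\dots+t_m)\in C,\ t_i=0\text{ for }i\notin I\bigr\}
\]
form a fan with support $N_\R\times\R^m_{\geq0}$. In the relative interior of each $C\in\Delta\sdrop c(\Phi,\Sigma)$ choose a point of the form $(q,1)$ or $(q,0)$. Call the corresponding vectors $(q,e_1),\dots,(q,e_m)$, respectively $(q,0)$, \emph{new}. Star subdivide the fan $\{C^I\}$ at all new vectors to obtain a fan $\Delta^*$.

The untouched cones are the $\sigma\times\{0\}$ with $\sigma\in\Sigma$, and the $c(P)^I$ with $P\in\Phi$ and $I\neq\emptyset$. The cone $c(P)^I$ has dimension $\dim P+|I|$, and is generated by $\rec P\times\{0\}$ and the $(p,e_i)$ with $p$ a vertex of $P$ and $i\in I$. So the rays of $\Delta^*$ are generated by the new vectors, the $(p,e_i)$ with $p$ a vertex of $\Phi$, and lattice vectors $(w,0)$ on the rays of $\Sigma$.

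\emph{Step 3: a rational fan.} Let $d$ be a large integer. Take a point of $\frac1d\Z^k$ nearest to $\gamma$, and let $b_1,\dots,b_m$ be the $3^k$ points obtained by adding $0$ or $\pm\frac1d$ to each of its coordinates. Move each $(p,e_i)$ to $(p(b_i),e_i)$, leave each $(w,0)$ fixed, and in each new vector replace $q$ by a nearest point of $\frac1dN$. These displacements tend to $0$ as $d\to\infty$, while $\Delta^*$ does not depend on $d$.

The cone $c(P)^I$ moves to a cone of dimension at most $\dim P+|I|$, since each $P(b_i)$ lies in a translate of the affine hull of $P$. So no untouched cone gains dimension. By Lemma \ref{lem:star}, no cone of $\Delta^*$ does. For large $d$, Lemma \ref{lem:move} therefore gives a fan $\Psi$ with support $N_\R\times\R^m_{\geq0}$. Its cones are generated by vectors in $\frac1dN\times\{0,e_1,\dots,e_m\}$, and $\Sigma\subseteq\Psi_0$.

\emph{Step 4: a fiber.} The homomorphism $\beta\colon\Z^m\to\Z^k$ with $\beta(e_i)=db_i$ is surjective, and hence split. So the solutions $a\in\Gamma^m$ of $\beta(a)=\gamma$ form a coset of $(\ker\beta)\otimes\Gamma$. As $\Gamma$ is dense, they are dense among the real solutions. There is a real solution with positive entries, because $\gamma$ is interior to $\conv(b_1,\dots,b_m)$. Hence there is one in $\Gamma^m$. Putting $t=da$, we have $t_i\in d\Gamma$, $t_i>0$ and $\sum t_ib_i=\gamma$.

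The fiber $\Pi=\Psi_t$ is a finite complete $\Gamma$-rational complex. Each of its cells has the form $\sum t_iQ_i+\tau$, where $\tau\in\Psi_0$ and the $Q_i$ are polytopes with vertices in $\frac1dN$. So the vertices of $\Pi$ lie in $N_\Gamma$, and $\rec\Pi=\Psi_0\supseteq\Sigma$ by \eqref{eq:rec}. Finally, for $P\in\Phi$ the moved cone of $c(P)^{\{1,\dots,m\}}$ has fiber $\sum t_iP(b_i)$, which is $P$ by \eqref{eq:sum}.
\end{proof}

\subsection{Discrete groups}\label{subsec:discrete}
Here we keep the part of the given completion whose recession cones are in $\Sigma$. The rest is replaced by a rational complex, dilated so as to clear its denominators.

\begin{proof}[Proof of Theorem \ref{thm:finite}{\rm(b)}]
After rescaling, $\Gamma=\Z$. We may assume that $\Phi$ is nonempty, since otherwise we can replace it by the origin, which is completed by the coordinate orthants. Let $\Pi$ be a finite completion of $\Phi$ with vertices in $N$, and apply Construction \ref{con:height} to $\Pi$ and $\Sigma$. The untouched cones are rational, and they include the $c(P)$ with $P\in\Phi$. By Lemma \ref{lem:move} we can move the $v_j$ slightly to rational points, keeping the other rays fixed; the cones remain direct sums as in Lemma \ref{lem:star}. After rescaling the $v_j$ we may thus assume that $v_j\in N$. We continue to write $\Delta^*$ and $h$ for the resulting fan and function, and we put $\bar h(x)=h(x,0)$.

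Intersecting the cones of $\Delta^*_0$ with $\{\bar h=1\}$ gives a $\Q$-rational complex $L$. Its cells have the form $\sigma+\conv(v_j\mid j\in J)$ with $\sigma\in\Sigma$. By part (a) for the group $\Q$, it has a finite $\Q$-rational completion $\Theta$ with $\Sigma\subseteq\rec\Theta$. Choose an integer $d$, larger than the Lipschitz constant of $h$, such that $d\Theta$ has its vertices in $N$. Let $\Pi^+$ consist of the cells of $d\Theta$ contained in $\{\bar h\geq d\}$. The level set $\{\bar h=d\}$ is the support of the subcomplex $dL$, so the relative interior of every other cell lies on one side of it. Hence $|\Pi^+|=\{\bar h\geq d\}$.

To fill the other side, consider the map
\[
g(x,t)=\bigl(x,\ t+h(x,t)/d\bigr).
\]
Its second coordinate is continuous, strictly increasing and unbounded in $t$. So $g$ is a bijection from $N_\R\times\R_{\geq0}$ onto $\{(x,t)\mid t\geq\bar h(x)/d\}$. It is linear on each cone of $\Delta^*$, fixes the untouched cones, and sends $(dv_j,0)$ to $(dv_j,1)$. Thus $g(\Delta^*)$ is a rational fan, and its fiber $\Pi^-$ over $1$ is a $\Z$-rational complex with support $\{\bar h\leq d\}$. This complex contains $\Phi$, its recession cones lie in $\Sigma$, and each of its vertices is a vertex of $\Pi$ or one of the $dv_j$. It also contains $dL$, which comes from the cones of $\Delta^*$ in $N_\R\times\{0\}$.

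The supports of $\Pi^-$ and $\Pi^+$ meet exactly in the support of their common subcomplex $dL$. So $\Pi^-\cup\Pi^+$ is a complex. It is a finite $\Z$-rational completion of $\Phi$ with vertices in $N$. By \eqref{eq:rec} its recession fan is $\rec\Theta$, which contains $\Sigma$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $\Q\Gamma$ is dense, and the vertices of $\Phi$ lie in $N_{\Q\Gamma}$. So Theorem \ref{thm:finite}(a), applied to $\Q\Gamma$, gives a finite $\Gamma$-rational completion $\Pi$ of $\Phi$ with $\Sigma\subseteq\rec\Pi$. The subdivision $\overline\Phi=\widetilde\Pi$ of Proposition \ref{prop:cut} is a $\Gamma$-rational completion of $\Phi$ with the two required properties.

Suppose that $\Phi$ has a finite completion with vertices in $N_\Gamma$. Since $\Gamma$ is either dense or discrete, Theorem \ref{thm:finite} applies to $\Gamma$ itself, and we may take $\Pi$ to have its vertices in $N_\Gamma$. By Proposition \ref{prop:cut}(3), the same is then true of $\overline\Phi$.
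\end{proof}

\end{document}
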